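\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Stability of scarring with simple spectrum]
{Stability of Scarring for Quantum Maps with Simple Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer found Anosov maps of $\bbT^4$ whose quantizations have simple spectrum and scar on an invariant Lagrangian torus. His maps preserve a Lagrangian fibration, and their eigenfunctions are explicit. We show that neither feature is needed. One may compose with any small Hamiltonian flow that preserves the single torus and its area. Generically the spectrum is still simple, and some quantum limit has nearly all of its mass on the torus. The scarred eigenvalues are isolated on the scale of the mean level spacing. Under a vanishing condition of higher order, the limit lies entirely on the torus, also in higher dimensions.
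\end{abstract}

\maketitle

\section{Introduction}
Which invariant measures of a chaotic system arise as semiclassical limits of its eigenstates? On a compact negatively curved manifold, the Quantum Unique Ergodicity (QUE) conjecture of Rudnick and Sarnak \cite{RS} allows only the volume measure. Lindenstrauss \cite{Lin} proved this for Hecke eigenfunctions on compact arithmetic surfaces. A recent survey is \cite{Non}.

For quantum maps the analogous statement can fail. Faure, Nonnenmacher and De Bi\`evre \cite{FND} constructed eigenstates of the cat map with half of their mass on a periodic orbit, and Anantharaman and Nonnenmacher \cite{AN} found fractal limits for the Walsh quantized baker map. Both constructions take place in very degenerate spectra, and the authors of \cite{FND} expect their states to disappear under a nonlinear perturbation.

Kelmer discovered a different mechanism, first for linear maps \cite{K1} and then for perturbations that respect a linear co-isotropic fibration \cite{K2}. In \cite{K3} he showed that it is compatible with a simple spectrum. For a hyperbolic matrix $B\in\GL(d,\bbZ)$ and a real function $g\in C^\infty(\bbT^d)$, put
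\[\Phi_g(p,q)=\big(B^tp+\nabla g(B^{-1}q),\,B^{-1}q\big),\qquad (p,q)\in\bbT^{2d}.\]
Let $\mu_0$ be Lebesgue measure on the invariant Lagrangian torus $X_0=\{q=0\}$. The propagator $U_N(\Phi_g)$ acts on $\calH_N=\ell^2((\bbZ/N\bbZ)^d)$. It has the delta function $\delta_0$ as an eigenfunction, and so $\mu_0$ is a quantum limit. The theorem of \cite{K3} is that, for $d=2$ and generic $g$, the spectrum is simple for every $N$.

These examples are exactly solvable. The map permutes the tori $\{q=\mathrm{const}\}$, and the propagator is a permutation matrix with phases. This leaves open whether the scar is caused by the invariant torus or by the solvability. We show that in dimension four the torus is enough. We study the maps
\[\Phi_{H,g}=\Phi_g\circ\phi_H,\]
where $\phi_H$ is the time one map of a real Hamiltonian $H\in C^\infty(\bbT^{2d})$ depending on \emph{all} the variables. They are Anosov when $H$ and $g$ are small in $C^2$. In general they do not preserve the fibration, and $\delta_0$ is not an eigenfunction.

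We need two definitions. For $\eta,\rho\in(0,1)$, a unitary operator on $\calH_N$ has an \emph{$(\eta,\rho)$-scar} if it has a simple eigenvalue whose unit eigenfunction $\psi$ satisfies $|\psi(0)|^2>1-\eta$, and whose distance from every other eigenvalue exceeds $\rho N^{-d}$. Since $\dim\calH_N=N^d$, this is a gap on the scale of the mean level spacing. A property holds for \emph{generic} $g$ if it holds on a dense $G_\delta$ subset of $C^\infty(\bbT^d)$ that is also prevalent, that is, of full measure in the sense of \cite{HSY}.

\begin{thm}\label{t:main}
Let $d=2$. There are $\varepsilon_0,C>0$, depending only on $B$, with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $H\in C^\infty(\bbT^4)$ be any Hamiltonian with $\|H\|_{C^8}\le\varepsilon$ whose flow preserves $\mu_0$. Then for generic $g$:
\begin{enumerate}
\item The spectrum of $U_N(\Phi_{H,g})$ is simple for every $N$.
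\item There is a quantum limit $\mu\ge(1-C\varepsilon^2)\mu_0$. Here $C\varepsilon^2<1$, so QUE fails.
\item For all $\eta,\rho\in(0,1)$, the set of $N$ for which $U_N(\Phi_{H,g})$ has an $(\eta,\rho)$-scar has upper density at least
\[1-\frac{C\varepsilon^2}{\rho}-\frac{2\rho}{\eta}.\]
\end{enumerate}
\end{thm}

The theorem of \cite{K3} is part (1) with $H=0$ (see Remark \ref{r:open}). Apart from smallness, the hypothesis concerns only the first derivatives of $H$ at points of $X_0$. It is the natural classical condition, because $\mu_0$ cannot be a quantum limit unless it is invariant.

To obtain the full mass we ask for more. Put $\calD=\sum_i\partial_{p_i}\partial_{q_i}$, and call $H$ \emph{admissible of order $k$} if $\calD^jH=0$ on $X_0$ for $0\le j<k$. Up to an additive constant, order $2$ means exactly that the flow preserves $\mu_0$. Every $H$ that is $O(|q|^k)$ near $X_0$ is admissible of order $k$.

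\begin{thm}\label{t:full}
Let $d\ge2$. There is $\varepsilon_0>0$, depending only on $B$, such that the following holds if $\|H\|_{C^{d+6}}\le\varepsilon_0$ and $H$ is admissible of order $k>1+d/2$.
\begin{enumerate}
\item For generic $g$, the spectrum of $U_N(\Phi_{H,g})$ is simple for every $N$, and $\mu_0$ is a quantum limit.
\item For a prevalent set of $g$, there are eigenfunctions whose Wigner distributions tend to $\mu_0$ along a set of $N$ of density one. If $k>2+d/2$, they do so along all the integers.
\end{enumerate}
\end{thm}

In the setting of Theorem \ref{t:main}, $\delta_0$ is a quasimode with an error of order $N^{-1}$. An arc of that length contains on average about $N$ eigenvalues, so the accuracy of the quasimode says little about any one eigenfunction. Our main point is that the relevant width is the \emph{square} of the error, as Fermi's golden rule suggests. For order $k$ this width is $N^{2-2k}$, to be compared with the spacing $N^{-d}$. The two match when $d=k=2$. To prove this we average over a Cauchy distributed parameter in $g$, which replaces the propagator by a damped one. We then show that the damped propagator contracts the complement of $\delta_0$ in an anisotropic norm, uniformly in $N$ and $g$.

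Varying a parameter in order to pass from quasimodes to eigenfunctions is an idea of Hassell \cite{Has}. Gomes and Hassell \cite{GH} applied it to KAM tori, and \cite{LL,LZ} are recent works on bouncing ball modes. The quasimodes in \cite{Has,GH} are accurate to the mean level spacing or better. The Cauchy averaging identity goes back to Lloyd \cite{Llo}, and our bound on the number of eigenvalues is a Wegner estimate \cite{Weg}. The anisotropic norm is a simple version of those used for Ruelle resonances \cite{BKL,FRS}.

\begin{rem}
An $(\eta,\rho)$-scar survives any unitary change of the propagator of norm $o(N^{-d})$, with $\eta$ and $\rho$ changed by $o(1)$. So our scars do not come from nearly degenerate levels either. On the other hand, the condition on $H$ still has infinite codimension, and we make no claim about generic Anosov maps. We also do not prove that the threshold $k=1+d/2$ is sharp.
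\end{rem}

\begin{rem}\label{r:open}
The arXiv version of \cite{K3} calls its set of functions open and dense, but its proof gives a dense $G_\delta$, and openness cannot be had. Indeed, let $H=0$, let $N$ be even, and let $w$ be as in \eqref{e:w} below. Replace $g$ by $g+sw$. The eigenvalue of $\delta_0$ stays fixed, while the eigenvalues carried by an orbit of points of order two rotate with angular speed at least $2\pi N$. A multiple eigenvalue therefore occurs for some $0\le s\le1/N$.
\end{rem}

\section{Background}
We write $e(x)=e^{2\pi ix}$ and $\br{x}=(1+|x|^2)^{1/2}$, and we often use $\br{x}\le\sqrt2\br{x-y}\br{y}$. The notation $a\ll b$ means $a\le Cb$, where $C$ depends only on $B$ unless indicated otherwise. We put $\|H\|=\|H\|_{C^{d+6}}$.

\subsection{Classical dynamics}
The flow of $H$ is $\dot p=\partial_qH$, $\dot q=-\partial_pH$. It preserves $X_0$ if and only if $H$ is constant on $X_0$. Subtracting this constant multiplies the propagator by a scalar and at most doubles $\|H\|$, so we take it to be zero. The vector field induced on $X_0$ is $\partial_qH(p,0)$, and its divergence is $\calD H(p,0)$. Thus the flow preserves $\mu_0$ exactly when $H$ is admissible of order $2$.

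In that case the restriction of $\Phi_{H,g}$ to $X_0$ is a smooth volume preserving diffeomorphism $F$ of $\bbT^d$, with $DF=B^t+O(\|H\|)$ for every $g$. For small $\|H\|$, the cone criterion shows that $F$ is Anosov. Volume preserving $C^2$ Anosov diffeomorphisms of a compact connected manifold are ergodic \cite{Ano}, so $F$ is ergodic.

\subsection{Quantum dynamics}
We use the quantization of \cite{K2,K3}, except that $\calH_N$ carries the counting measure, so that the delta functions $\delta_Q$ are orthonormal. For a smooth function $f(p,q)=\sum_{n\in\bbZ^d}f_n(q)e(n\cdot p)$, the Weyl operator is
\begin{equation}\label{e:weyl}
\Op_N(f)\psi(Q)=\sum_{n\in\bbZ^d}f_n\Big(\frac{Q+n/2}{N}\Big)\psi(Q+n).
\end{equation}
The propagators are
\[U_N(\Phi_g)\psi(Q)=e\big(Ng(Q/N)\big)\psi(BQ),\qquad U_N(\Phi_{H,g})=U_N(\Phi_g)\,e^{2\pi iN\Op_N(H)}.\]
The Wigner distribution of a unit vector $\psi$ is $f\mapsto\br{\Op_N(f)\psi,\psi}$. A quantum limit is a weak limit of Wigner distributions of eigenfunctions along a sequence $N\to\infty$. We use two standard facts (see \cite{BD} and \cite[Section 2]{K2}). First, every sequence of eigenfunctions with $N\to\infty$ has a subsequence with a quantum limit, and this limit is an invariant probability measure. Second,
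\begin{equation}\label{e:prod}
\|\Op_N(f)^*\Op_N(f)-\Op_N(|f|^2)\|=O_f(1/N).
\end{equation}

\subsection{Prevalence}
A Borel set $\mathcal C\subseteq C^\infty(\bbT^d)$ is prevalent if there is a compactly supported probability measure on $C^\infty(\bbT^d)$ that gives full measure to every translate of $\mathcal C$. It suffices to find a finite dimensional subspace $V$ such that, for every $g$, we have $g+h\in\mathcal C$ for almost every $h\in V$. Prevalent sets are dense, and a countable intersection of prevalent sets is prevalent \cite{HSY}. Hence every prevalent $G_\delta$ set is generic, and so is a countable intersection of such sets. Our main choice of $V$ is the line spanned by
\begin{equation}\label{e:w}
w(q)=\sum_{i=1}^d\sin^2(\pi q_i).
\end{equation}
Note that $w(0)=0$ and that $w(q)\ge4|q|^2$ on $[-\frac12,\frac12]^d$.

\section{Proof of Theorems \ref{t:main} and \ref{t:full}}
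Throughout, $H$ is admissible of order $k\ge2$ and $\|H\|\le\varepsilon_0\le1$. We will decrease $\varepsilon_0$ finitely many times, in a way that depends only on $B$.

\subsection{Propagation}
We first lift the propagator from $(\bbZ/N\bbZ)^d$ to $\bbZ^d$. Let $L$ be the self-adjoint operator on $\ell^2(\bbZ^d)$ with matrix
\[L(m,m')=2\pi N\,H_{m'-m}\Big(\frac{m+m'}{2N}\Big),\]
and put
\[\widetilde Uu(m)=e\big(Ng(m/N)\big)\,(e^{iL}u)(Bm).\]
Let $\|u\|_{(K)}^2=\sum_m\br{m}^{2K}|u(m)|^2$. For fixed $N$, the operator $L$ is bounded on $\ell^1$ and in each of these norms. So $e^{itL}$ preserves rapidly decreasing sequences. We apply it only to such sequences, and this justifies the differentiations below.

Write $n=m'-m$. Since $H_n(0)=0$, we have $|L(m,m')|\le\pi\|\nabla H_n\|_\infty|m+m'|$. Also $\|\nabla H_n\|_\infty\ll\|H\|\br{n}^{-d-5}$ and $|m+m'|\ll(\br{n}\br{m}\br{m'})^{1/2}$. Hence, uniformly in $N$,
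\begin{equation}\label{e:kernel}
|L(m,m')|\ll\|H\|\,\br{n}^{-d-9/2}\br{m}^{1/2}\br{m'}^{1/2}.
\end{equation}
The same bound holds with any negative power of $\br{n}$, if the constant may depend on $H$ and on the power.

Let $W_t$ be a positive weight on $\bbZ^d$ such that $W_t$, $1/W_t$ and $\partial_tW_t$ grow at most polynomially. Put $u_t=e^{itL}u$ and $v_t=W_tu_t$. Then
\begin{equation}\label{e:energy}
\begin{split}
\frac{d}{dt}\|v_t\|^2={}&2\sum_m\frac{\partial_tW_t(m)}{W_t(m)}|v_t(m)|^2\\
&+i\sum_{m,m'}L(m,m')\Big(\frac{W_t(m)}{W_t(m')}-\frac{W_t(m')}{W_t(m)}\Big)v_t(m')\overline{v_t(m)}.
\end{split}
\end{equation}
We estimate the double sum with the help of the inequality
\begin{equation}\label{e:young}
\sum_{m,m'}\br{m-m'}^{-d-1/2}|f(m)||f(m')|\ll\|f\|^2 .
\end{equation}

\begin{lem}\label{l:basic}
\begin{enumerate}
\item We have $\|L\delta_0\|_{(1)}\ll\|H\|/N$, and there is $\beta>0$ such that
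\begin{equation}\label{e:beta}
\|L\delta_0\|_{(1)}\le\beta_N:=\beta N^{1-k}\qquad\text{for all }N.
\end{equation}
\item For integers $K\ge1$ and for $|t|\le1$, we have $\|e^{itL}u\|_{(K)}\ll_{H,K}\|u\|_{(K)}$. When $K=1$, the constant depends only on $d$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $L\delta_0(m)=2\pi NH_{-m}(m/2N)$. Expand $H_{-m}$ at the origin. The Taylor term of degree $j$ is a multiple of $(m\cdot\partial_q)^jH_{-m}(0)$, and so of a Fourier coefficient of $\calD^jH(\cdot,0)$. It vanishes for $j<k$. Therefore
\[|L\delta_0(m)|\ll_kN^{1-k}|m|^k\|\nabla^kH_{-m}\|_\infty,\]
which gives \eqref{e:beta}. Since $H$ is also admissible of order $2$, we may take $k=2$ here. The right side is then $\ll N^{-1}\|H\|\br{m}^{-d-2}$, and (1) follows.

For (2), take $W=\br{m}^K$ in \eqref{e:energy}. We claim that
\[\Big|\frac{W(m)}{W(m')}-\frac{W(m')}{W(m)}\Big|\ll_K\br{n}^{K+1}\br{m}^{-1/2}\br{m'}^{-1/2}.\]
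If $|n|\le\br{m}/2$, then $\br{m}$ and $\br{m'}$ are comparable and the left side is $O_K(|n|/\br{m})$. Otherwise $\br{m},\br{m'}\le3|n|$, and the left side is $O_K(\br{n}^K)$. This proves the claim. Now \eqref{e:kernel} and \eqref{e:young} give $|\frac{d}{dt}\|v_t\|^2|\ll_{H,K}\|v_t\|^2$, and we apply Gronwall's inequality. For $K=1$ the decay stated in \eqref{e:kernel} suffices, so the constant is uniform for $\|H\|\le1$.
\end{proof}

Next we use hyperbolicity. Project $\bbR^d$ onto the expanding and contracting subspaces of $B^{-1}$, and take adapted norms on these subspaces. This gives seminorms $|\cdot|_\pm$ and a number $\lambda>1$ such that $|m|_++|m|_-$ is comparable to $|m|$ and
\[|B^{-1}m|_+\ge\lambda|m|_+,\qquad|B^{-1}m|_-\le\lambda^{-1}|m|_-.\]
For $0\le t\le1$ define
\[\ell_t(m)=\lambda^t|m|_+-\lambda^{-t}|m|_-,\qquad W_t(m)=\br{\ell_t(m)}-\ell_t(m),\qquad W=W_0.\]
The function $\br{x}-x$ is decreasing, and its reciprocal is $\br{x}+x$. Since $\ell_0(B^{-1}m)\ge\ell_1(m)$, it follows that
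\begin{equation}\label{e:W}
W_t(0)=1,\qquad\br{m}^{-1}\ll W_t(m)\ll\br{m},\qquad W(B^{-1}m)\le W_1(m).
\end{equation}

\begin{prop}\label{p:contract}
If $\varepsilon_0$ is small enough, there is $\gamma<1$, depending only on $B$, such that for all $N$ and $g$
\[\|W\widetilde Uu\|\le\gamma\|Wu\|\qquad\text{whenever }u(0)=0.\]
\end{prop}
\begin{proof}
Put $b_t(m)=\br{m}/\br{\ell_t(m)}$, so that $b_t\gg1$ and $b_t(0)=1$. We have $\partial_t\ell_t(m)\gg|m|$. Hence there is $c_1>0$ such that
\[\frac{\partial_tW_t(m)}{W_t(m)}=-\frac{\partial_t\ell_t(m)}{\br{\ell_t(m)}}\le-c_1b_t(m)\qquad(m\ne0).\]
At $m=0$ the left side vanishes.

Let $x=\ell_t(m)$ and $x'=\ell_t(m')$, so that $|x-x'|\ll|n|$. By the mean value theorem there is $y$ between $x$ and $x'$ with
\[\frac{W_t(m)}{W_t(m')}-\frac{W_t(m')}{W_t(m)}=2\br{x}\br{x'}\Big(\frac{x'}{\br{x'}}-\frac{x}{\br{x}}\Big)=\frac{2\br{x}\br{x'}(x'-x)}{\br{y}^3}.\]
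Both $\br{x}$ and $\br{x'}$ are $\ll\br{n}\br{y}$, so this expression is $O(\br{n}^4\br{x}^{-1/2}\br{x'}^{-1/2})$. By \eqref{e:kernel}, the coefficients of the double sum in \eqref{e:energy} are therefore
\[O\big(\|H\|\,\br{n}^{-d-1/2}\,b_t(m)^{1/2}b_t(m')^{1/2}\big).\]
Put $E(t)=\|v_t\|^2$. Applying \eqref{e:young} to $f=b_t^{1/2}v_t$, we get
\[E'(t)\le-2c_1\sum_{m\ne0}b_t(m)|v_t(m)|^2+O(\|H\|)\sum_mb_t(m)|v_t(m)|^2.\]
Choose $\varepsilon_0$ so that the factor $O(\|H\|)$ is at most $c_1$. Since $b_t\gg1$, there are $c_2,c_3>0$ depending only on $B$ with
\begin{equation}\label{e:gronwall}
E'(t)\le-c_2E(t)+c_3|u_t(0)|^2.
\end{equation}
As $|u_t(0)|^2\le E(t)$, this first shows that $E(t)\ll E(0)$ on $[0,1]$. Then, by \eqref{e:W} and Lemma \ref{l:basic},
\[\Big|\frac{d}{dt}u_t(0)\Big|=|\br{u_t,L\delta_0}|\le\|u_t\|_{(-1)}\|L\delta_0\|_{(1)}\ll\|H\|E(0)^{1/2}.\]
Since $u(0)=0$, we find $|u_t(0)|^2\ll\|H\|^2E(0)$. Inserting this in \eqref{e:gronwall} gives
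\[E(1)\le\big(e^{-c_2}+O(\|H\|^2)\big)E(0)\le\gamma^2E(0)\]
with $\gamma<1$, once $\varepsilon_0$ is small. Finally, the last inequality in \eqref{e:W} gives
\[\|W\widetilde Uu\|^2=\sum_mW(B^{-1}m)^2|u_1(m)|^2\le E(1).\qedhere\]
\end{proof}

\subsection{Spectrum}
Fix $g$ and $\tau>0$. Let $s$ be a random real number with the Cauchy density $\tau/\pi(s^2+\tau^2)$, and put
\[U=U_N(\Phi_{H,g}),\qquad U_s=U_N(\Phi_{H,g+sw})=e\big(sNw(Q/N)\big)U,\qquad\zeta_0=e(Ng(0)).\]
Let $\sigma_{Q,s}$ be the spectral measure of $U_s$ at $\delta_Q$, a probability measure on the unit circle, and let $\nu_Q=\bbE\,\sigma_{Q,s}$. We write $d\zeta$ for normalized arc length, and $|I|$ for the normalized length of an arc $I$. Below, ``large $N$'' means larger than a bound that depends only on $B,H,k,\beta,\tau$.

Let $\Gamma$ be multiplication by $\Gamma(Q)=\exp(-2\pi\tau Nw(Q/N))$, and let $M=\Gamma U$. For $j\ge0$, each entry of $U_s^j$ is a linear combination of functions $e^{i\omega s}$ with $\omega\ge0$. For such a function $\bbE\,e^{i\omega s}=e^{-\omega\tau}$, which is its value at $s=i\tau$. Hence $\bbE\,U_s^j=M^j$. Summing a geometric series, we obtain for $|z|<1$
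\begin{equation}\label{e:lloyd}
P_Q(z):=\int\frac{1-|z|^2}{|1-z\xi|^2}\,d\nu_Q(\xi)=2\re G_Q(z)-1,
\end{equation}
where $G_Q(z)=\br{(1-zM)^{-1}\delta_Q,\delta_Q}$. As $r\to1$, the measures $P_Q(r\bar\zeta)\,d\zeta$ converge weakly to $\nu_Q$.

We first bound the contribution of the states orthogonal to $\delta_0$.

\begin{lem}\label{l:wegner}
For large $N$ and every arc $I$, we have $\sum_{Q\ne0}\nu_Q(I)\le2N^d|I|$.
\end{lem}
\begin{proof}
Let $Q\ne0$ and $u=(1-\bar zM^*)^{-1}\delta_Q$. Then $u-\delta_Q=\bar zU^*\Gamma u$, so $\|u-\delta_Q\|\le\|\Gamma u\|$. In every coordinate other than $Q$, the vector $u-\delta_Q$ is at least as large in modulus as $\Gamma u$. It follows that $|u(Q)-1|\le\Gamma(Q)|u(Q)|$. Hence $|G_Q(z)|=|u(Q)|\le(1-\Gamma(Q))^{-1}$, and
\[P_Q(z)\le\frac{1+\Gamma(Q)}{1-\Gamma(Q)}=\coth\big(\pi\tau Nw(Q/N)\big)\le1+\frac{1}{\pi\tau Nw(Q/N)}.\]
So $\nu_Q$ has a density bounded by the right side. Since $w(q)\ge4|q|^2$ and $d\ge2$, the sum of these bounds over $Q\ne0$ is at most $N^d+O(\tau^{-1}N^{d-1}\log N)$.
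\end{proof}

The next estimate is the golden rule. The quasimode property alone would give a bound of order $\beta_N^2/\alpha^2$.

\begin{prop}\label{p:golden}
There is $C_0$, depending only on $B$, such that for large $N$ and every $\alpha>0$
\[\nu_0\{\zeta:|\zeta-\zeta_0|>\alpha\}\le C_0\beta_N^2/\alpha.\]
\end{prop}
\begin{proof}
Identify $(\bbZ/N\bbZ)^d$ with $\Lambda=\bbZ^d\cap(-N/2,N/2]^d$, and extend $\Gamma$ periodically to $\bbZ^d$. Put
\[S=\Gamma^{1/2}U\Gamma^{1/2},\qquad\widetilde S=\Gamma^{1/2}\widetilde U\Gamma^{1/2}.\]
Since $S$ is conjugate to $M$ by a diagonal matrix, $G_0(z)=\br{(1-zS)^{-1}\delta_0,\delta_0}$.

We claim that, uniformly in $g$,
\begin{equation}\label{e:compare}
S(m,m')=\widetilde S(m,m')+O_{H,\tau}(N^{-\infty})\qquad(m,m'\in\Lambda),
\end{equation}
where $O(N^{-\infty})$ means smaller than any fixed power of $1/N$. If $|m'|>N^{3/4}$, this follows from $\Gamma(m')^{1/2}\le\exp(-4\pi\tau\sqrt N)$. Suppose $|m'|\le N^{3/4}$. By \eqref{e:weyl}, periodization $\ell^1(\bbZ^d)\to\calH_N$ intertwines $L$ with $2\pi N\Op_N(H)$, and hence $\widetilde U$ with $U$. Thus
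\[U(m,m')=\sum_{j\in\bbZ^d}\widetilde U(m+Nj,m').\]
For $j\ne0$ we have $|m+Nj|\ge N/2$. By Cauchy--Schwarz and Lemma \ref{l:basic}(2), for any $K>d$ these terms contribute
\[\ll_KN^{d/2-K}\|\widetilde U\delta_{m'}\|_{(K)}\ll_{H,K}N^{d/2-K/4}.\]
This proves \eqref{e:compare}.

Now decompose $S$ with respect to $\calH_N=\bbC\delta_0\oplus\delta_0^\perp$:
\[S=\begin{pmatrix}a&y^*\\x&S'\end{pmatrix}.\]
We show that for large $N$, with $\gamma'=(1+\gamma)/2$ and constants depending only on $B$,
\begin{equation}\label{e:blocks}
\|WS'u\|\le\gamma'\|Wu\|,\qquad\|Wx\|+\|y/W\|\ll\beta_N,\qquad|a-\zeta_0|\ll\beta_N^2.
\end{equation}
The size of $\Lambda$ and the values of $W^{\pm1}$ on it are polynomial in $N$, and $\beta_N$ is a fixed multiple of a power of $N$. By \eqref{e:compare}, it is therefore enough to prove these bounds for the restriction of $\widetilde S$ to $\Lambda$, with $\gamma$ in place of $\gamma'$.

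The first bound is Proposition \ref{p:contract}, since multiplying by $\Gamma^{1/2}$ and deleting coordinates do not increase $\|W\cdot\|$. For the second, put
\[\chi_\pm=e^{\pm iL}\delta_0-\delta_0=\pm i\int_0^1e^{\pm itL}L\delta_0\,dt.\]
Lemma \ref{l:basic} gives $\|\chi_\pm\|_{(1)}\ll\beta_N$. For $m\ne0$,
\[|\widetilde S\delta_0(m)|\le|\chi_+(Bm)|,\qquad|\widetilde S^*\delta_0(m)|\le|\chi_-(m)|,\]
and the second bound follows from $W^{\pm1}\ll\br{m}$. For the third, note that $\widetilde S(0,0)=\zeta_0\br{e^{iL}\delta_0,\delta_0}$ and $L(0,0)=0$. The inequality $|e^{it}-1-it|\le t^2/2$ and the spectral theorem then give $|\widetilde S(0,0)-\zeta_0|\le\frac12\|L\delta_0\|^2$. This proves \eqref{e:blocks}.

By the Schur complement formula,
\[G_0(z)=\frac{1}{1-z\Theta(z)},\qquad\Theta(z)=a+\sum_{j\ge0}z^{j+1}\br{(S')^jx,y}.\]
By \eqref{e:blocks}, $|\br{(S')^jx,y}|\le(\gamma')^j\|Wx\|\|y/W\|$. So there is $C_1$, depending only on $B$, with
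\[|\Theta(z)-\zeta_0|\le C_1\beta_N^2\qquad(|z|<1).\]
Let $\alpha\ge4C_1\beta_N^2$, let $|\zeta-\zeta_0|>\alpha$, and let $z=r\bar\zeta$ with $0<1-r\le C_1\beta_N^2$. Then $|z\Theta-\bar\zeta\zeta_0|\le2C_1\beta_N^2$, and \eqref{e:lloyd} gives
\[P_0(z)=\frac{1-|z\Theta(z)|^2}{|1-z\Theta(z)|^2}\le\frac{16C_1\beta_N^2}{|\zeta-\zeta_0|^2}.\]
Integrate over the open set $\{|\zeta-\zeta_0|>\alpha\}$ and let $r\to1$. This gives the stated bound. For $\alpha<4C_1\beta_N^2$ the bound is trivial if $C_0\ge4C_1$.
\end{proof}

Together these estimates produce a single scarred eigenfunction.

\begin{prop}\label{p:prob}
For large $N$, and for all $g$ and all $\eta,\rho\in(0,1)$, the probability that $U_s$ has no $(\eta,\rho)$-scar is at most
\begin{equation}\label{e:prob}
\frac{C_0\beta^2N^{d+2-2k}}{\rho}+\frac{2\rho}{\eta}.
\end{equation}
\end{prop}
\begin{proof}
Put $\alpha=\rho N^{-d}$. Let $I\subset J$ be the arcs $\{|\zeta-\zeta_0|\le\alpha\}$ and $\{|\zeta-\zeta_0|\le2\alpha\}$, and note that $|J|\le\alpha$. If $I$ contains no eigenvalue of $U_s$, then $\sigma_{0,s}$ gives mass one to the complement of $I$. By Proposition \ref{p:golden}, this event has probability at most the first term of \eqref{e:prob}.

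Let $Y=\sum_{Q\ne0}\sigma_{Q,s}(J)$. Lemma \ref{l:wegner} gives $\bbE\,Y\le2\rho$, so the event $Y\ge\eta$ has probability at most $2\rho/\eta$.

Suppose neither event occurs. The number of eigenvalues in $J$, counted with multiplicity, is the trace of the spectral projection of $J$. This trace is $\sigma_{0,s}(J)+Y<2$. So $J$ contains exactly one eigenvalue. It lies in $I$, and hence is at distance more than $\alpha$ from all the others. Its unit eigenfunction satisfies $|\psi(0)|^2=\sigma_{0,s}(J)=1-Y>1-\eta$.
\end{proof}

The bound \eqref{e:prob} does not depend on $g$ or $\tau$. This lets us pass to generic $g$ with no loss.

\begin{lem}\label{l:generic}
Fix $\eta,\rho\in(0,1)$, and suppose that \eqref{e:prob} has a finite limit $\kappa$ as $N\to\infty$. Then for generic $g$, the set of $N$ for which $U_N(\Phi_{H,g})$ has an $(\eta,\rho)$-scar has upper density at least $1-\kappa$.
\end{lem}
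\begin{proof}
Let $f_X(g)$ be the proportion of $N\le X$ for which there is no such scar, and let $f=\liminf_{X\to\infty}f_X$. For each $N$, having a scar is an open condition on $g$. Hence
\[\{f\le\kappa\}=\bigcap_{j\ge1}\bigcup_{X\ge j}\{f_X<\kappa+1/j\}\]
is a $G_\delta$ set. Apply Proposition \ref{p:prob} to $g+s_0w$ and use Fatou's lemma. For every $g$, every $s_0\in\bbR$ and every $\tau>0$, we get
\[\int_\bbR f\big(g+(s_0+s)w\big)\frac{\tau\,ds}{\pi(s^2+\tau^2)}\le\kappa.\]
The left side is the Poisson integral of a bounded measurable function. As $\tau\to0$, it tends to $f(g+s_0w)$ for almost every $s_0$. Thus $\{f\le\kappa\}$ is prevalent.
\end{proof}

\subsection{Quantum limits}
We now convert the overlap with $\delta_0$ into a lower bound on the limit measure.

\begin{lem}\label{l:limit}
Let $\psi_j$ be unit eigenfunctions of $U_{N_j}(\Phi_{H,g})$ with quantum limit $\mu$. If $\liminf_j|\psi_j(0)|^2\ge a$, then $\mu\ge a\mu_0$.
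\end{lem}
\begin{proof}
Regard $\psi_j$ as a periodic function on $\bbZ^d$, and pass to a subsequence that converges pointwise to some $u$. Then $u\in\ell^2(\bbZ^d)$ and $\|u\|^2\ge a$. Put $\check u(p)=\sum_mu(m)e(-m\cdot p)$. For smooth $f$, formula \eqref{e:weyl} and dominated convergence give
\[\Op_{N_j}(f)\psi_j(m)\longrightarrow\sum_nf_n(0)u(m+n).\]
The limit is the coefficient of $e(-m\cdot p)$ in $f(p,0)\check u(p)$. By \eqref{e:prod}, Fatou's lemma and Parseval's identity,
\[\int|f|^2d\mu=\lim_j\|\Op_{N_j}(f)\psi_j\|^2\ge\int_{\bbT^d}|f(p,0)|^2|\check u(p)|^2dp.\]
Hence $\mu\ge|\check u|^2\mu_0$. Both $\mu$ and $\mu_0$ are invariant, so $\mu\ge|\check u\circ F^{-t}|^2\mu_0$ for every integer $t$. Average over $1\le t\le T$. Since $F$ is ergodic, the averaged densities converge in $L^1$ to $\|u\|^2$ as $T\to\infty$.
\end{proof}

\subsection{Multiplicities}
There is no longer a formula for the eigenvalues, so we replace the computation in \cite{K3} by a general fact. The next lemma also follows from a theorem of Choi, Huang, Li and Sze \cite{CHLS} on invertible matrices. We give a direct proof.

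\begin{lem}\label{l:simple}
For generic $g$, the spectrum of $U_N(\Phi_{H,g})$ is simple for every $N$.
\end{lem}
\begin{proof}
Fix $N$ and let $U=U_N(\Phi_{H,0})$. Among the operators $DU$ with $D$ diagonal and unitary, choose one, $V$, with the largest number of distinct eigenvalues. Suppose that an eigenvalue $\zeta$ of $V$ has an eigenspace $E$ of dimension at least two. Choose $Q$ and $\psi\in E$ with $\psi(Q)\ne0$. For $0<t<1$, let $V_t$ be obtained from $V$ by multiplying row $Q$ by $e(t)$.

If $V_t\varphi=\zeta\varphi$, then
\[(V-\zeta)\varphi=\zeta\big(e(-t)-1\big)\varphi(Q)\delta_Q.\]
The left side is orthogonal to $\psi$. So $\varphi(Q)=0$, and then $\varphi\in E$. Conversely, every $\varphi\in E$ with $\varphi(Q)=0$ satisfies $V_t\varphi=\zeta\varphi$. Thus $\zeta$ is an eigenvalue of $V_t$ of multiplicity exactly $\dim E-1\ge1$. For small $t$, continuity gives a second eigenvalue of $V_t$ near $\zeta$, and at least one near each of the other eigenvalues of $V$. This contradicts the choice of $V$. So $V$ has simple spectrum.

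The discriminant of the characteristic polynomial of $e(Ng(Q/N))U$ is therefore a nonzero real analytic function of the vector $(g(Q/N))_Q\in\bbR^{N^d}$. Its zero set is closed and has measure zero. Some finite dimensional subspace of $C^\infty(\bbT^d)$ is mapped isomorphically onto $\bbR^{N^d}$ by $g\mapsto(g(Q/N))_Q$. Hence the set of $g$ with simple spectrum at level $N$ is open and prevalent. Now intersect over $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (1) is Lemma \ref{l:simple}. Here $d=k=2$, and by Lemma \ref{l:basic}(1) we may take $\beta$ to be $\varepsilon$ times a constant depending only on $B$. So \eqref{e:prob} equals $C_2\varepsilon^2/\rho+2\rho/\eta$, where $C_2$ depends only on $B$.

Apply Lemma \ref{l:generic} to all rational $\eta$ and $\rho$. An $(\eta',\rho')$-scar is an $(\eta,\rho)$-scar whenever $\eta'\le\eta$ and $\rho'\ge\rho$. By approximation, (3) holds for all $\eta,\rho$ on one generic set, with any $C\ge C_2$.

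Put $C=32C_2$, and decrease $\varepsilon_0$ so that $C\varepsilon_0^2<1$. With $\rho=4C_2\varepsilon^2$ and $\eta=C\varepsilon^2$, the bound just proved gives scars on a set of $N$ of upper density at least $1/2$. A subsequence of the corresponding eigenfunctions has a quantum limit, and Lemma \ref{l:limit} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:full}]
Put $\theta=k-1-d/2>0$. The first term of \eqref{e:prob} is $C_0\beta^2N^{-2\theta}/\rho$, which tends to zero for fixed $\rho$. Apply Lemma \ref{l:generic} with $\eta=1/j$ and $\rho=1/(4j)$, for each $j\ge2$. For generic $g$ we obtain $N_j\to\infty$ and unit eigenfunctions with $|\psi_j(0)|\to1$. By Lemma \ref{l:limit}, every quantum limit of this sequence is a probability measure that dominates $\mu_0$, and so equals $\mu_0$. Together with Lemma \ref{l:simple}, this proves (1).

For (2), fix any $g$, take $\tau=1$, and let
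\[\eta_N=(\log N)^{-1},\qquad\rho_N=(\log N)^{-3}\qquad(N\ge3).\]
Call $N$ bad if $U_s$ has no $(\eta_N,\rho_N)$-scar. By Proposition \ref{p:prob}, a large $N$ is bad with probability $O_H((\log N)^{-2})$. So the sum of $1/N$ over the bad $N$ has finite expectation, and is finite for almost every $s$. For such $s$ the bad $N$ have density zero.

If $k>2+d/2$, then $\theta>1$, and we take instead $\eta_N=N^{(1-\theta)/2}$ and $\rho_N=N^{-\theta}$. Now \eqref{e:prob} is $O_H(N^{-(1+\theta)/2})$, which is summable. By the Borel--Cantelli lemma, for almost every $s$ only finitely many $N$ are bad.

In both cases the condition on the bad $N$ defines a Borel set of functions, and this set contains $g+sw$ for every $g$ and almost every $s$. It is therefore prevalent. Along the remaining $N$ we have eigenfunctions with $|\psi_N(0)|\to1$, and by Lemma \ref{l:limit} their Wigner distributions converge to $\mu_0$.
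\end{proof}

\begin{thebibliography}{99}
\bibitem{Has}
A. Hassell, \emph{Ergodic billiards that are not quantum unique ergodic} (with an appendix by the author and L. Hillairet), Ann. of Math. \textbf{171} (2010), 605--618.
\end{thebibliography}

\end{document}
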